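\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact limits on the classical rotational inertia of solid $^4$He}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Slippage on a premelted film has been proposed as a classical source of
missing rotational inertia in solid $^4$He. We determine how much inertia
such mechanisms can remove. For a solid driven below its elastic resonances,
with arbitrary anisotropy, relaxation spectrum and distribution of wall drag,
the missing fraction $x$ and the out-of-phase fraction $y$ obey
$x\le x^2+y^2$ in linear response. At any amplitude, for friction that does
not weaken with speed, they obey $x\le x^2+y^2+2y/\pi$. Both bounds are the
best possible, and both exclude slippage as the source of a percent-level
deficit at the observed damping. We also bound the frequency-independent
signal that a classical sample can produce in a two-mode oscillator.
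\end{abstract}

\maketitle

When Kim and Chan \cite{Chan1,Chan2} cooled torsional oscillators filled with
solid $^4$He, the period fell as though a percent of the helium had ceased to
move, and they ascribed this nonclassical rotational inertia fraction (NCRIF)
to superflow. Dash and Wettlaufer (DW) \cite{DW} answered that an ordinary
solid could give a signal of this size by sliding on a premelted film, and
slip was later invoked by Graf {\it et al.} \cite{Graf}. Day and Beamish
\cite{Day} found that the solid stiffens at the same temperatures, and elastic
effects \cite{Reppy,Maris,Rod} are now thought to explain most or all of the
anomaly. Rigid cells limit the NCRIF to $4\times10^{-6}$ \cite{Limit,Choi},
although Eyal {\it et al.} \cite{Eyal} report a frequency-independent
remainder near $10^{-4}$. The classical response against which these
experiments are judged has been calculated one model at a time. Nussinov
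{\it et al.} \cite{Nussinov} used a glassy response function, Yoo and Dorsey
\cite{Yoo} a Kelvin--Voigt solid without slip, and Reppy {\it et al.}
\cite{Reppy} a lossless elastic solid. Huse and Khandker \cite{Huse} related
the damping to the frequency shift for a single relaxation rate, and noted
that an inhomogeneous sample escapes their relation. These calculations leave
open whether a patchy film, a broad spectrum of relaxation times or nonlinear
friction could remove inertia with little damping.

Here we show that they cannot. The parts of a solid are tied together
elastically, so that at low frequency it can lose inertia only by turning as a
whole. This observation leads to sharp inequalities between measured
quantities, in which the uncertain thickness and viscosity of the film do not
appear. We begin by bounding the lowest resonance of a lubricated solid, and go
on to the linear response, the response at large amplitude, and the comparison
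of two frequencies.

Let a rigid container turn through an angle $\theta=\theta_0\cos\omega t$, and
let $I$ be the rigid-body moment of inertia of the helium. We write the
component of its angular momentum at the driving frequency as
${\rm Re}\,(i\omega J\theta_0e^{i\omega t})$, and define
\begin{equation}
\chi\equiv1-J/I\equiv x+iy .
\end{equation}
If $I$ is a small part of the total inertia $I_T$ of the oscillator, then
$xI/I_T=2\Delta\omega/\omega$, where $\Delta\omega$ is the frequency shift
from the rigid value, and $yI/I_T$ is the helium's contribution to $Q^{-1}$.

DW treat a rigid annulus of width $s$ and density $\rho$ between uniform films
of thickness $d$ and viscosity $\eta$. Their slip parameter is
$\delta=\rho\omega sd/2\eta$, and they estimate the missing fraction as
$\delta/(1+\delta)$. The viscous torque follows the relative velocity,
however, and when its phase is retained one finds $\chi=i\delta/(1+i\delta)$.
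This is the Debye semicircle $x=x^2+y^2$, as in Ref.~\cite{Huse}. It will turn
out to be the extreme case of a much larger class.

We describe the sample by a vector $q$, comprising the small displacement
${\bf u}$ relative to the container and any number of massless internal
variables. Its mass operator $M$ is defined by
$q^TMq=\int\rho|{\bf u}|^2dV$. In cylindrical coordinates $(R,\phi,z)$ a rigid
rotation is the field $r=R\hat\phi$, and $I=r^TMr$. The stored energy is
$\frac12q^TKq$, with $K$ real, symmetric and nonnegative. The motion obeys
\begin{equation}
M\ddot q+Kq+F=-Mr\,\ddot\theta .
\label{motion}
\end{equation}
As is standard in continuum mechanics \cite{Halphen}, the dissipative force
$F$ derives from a convex potential $D$ of the velocity $v=\dot q$, with
$D(-v)=D(v)$ and $D(0)=0$. That is,
\begin{equation}
D(v')\ge D(v)+F^T(v'-v)\quad\mbox{for all }v'.
\label{convex}
\end{equation}
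A film whose thickness varies in any way over the wall contributes
$\int(\eta|\dot{\bf u}|^2/2d)\,dA$ to $D$. Dry friction contributes a term
proportional to $|\dot{\bf u}|$, and pinned patches enter as springs or
constraints. Internal variables supply arbitrary distributions of relaxation
times and depinning thresholds. We consider steady motions of period
$2\pi/\omega$ and finite energy, in which the frictional forces and their
conjugate rates are square integrable.

What makes the sample a solid is that every displacement other than a rigid
rotation costs energy. Let $M_\perp=M-Mrr^TM/I$, so that $q^TM_\perp q$ is the
minimum over $\alpha$ of $\int\rho|{\bf u}-\alpha r|^2dV$. Our hypothesis is
that
\begin{equation}
K\ge\Omega^2M_\perp\quad\mbox{for some }\Omega>\omega .
\label{gap}
\end{equation}
One may take for $\Omega$ the lowest nonzero resonance of the fully relaxed
solid with perfectly slippery walls.

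The hypothesis can be verified for an annular channel $R_1<R<R_2=R_1+s$,
$0<z<h$, using only the vanishing of the normal displacement at the walls. We
take $\rho$ uniform and suppose that, for all values of the internal
variables, the energy density is at least $\mu\epsilon_{ij}\epsilon_{ij}$,
where $\epsilon_{ij}$ is the strain. Thus $\mu$ is the softest relaxed
modulus. Put $L=(R_2/R_1)^{3/2}\max(s,h)/\pi$, and let $\|\cdot\|^2$ denote
the volume integral of a square. Poincar\'e's inequality on an interval gives
$\|u_R\|\le L\|\epsilon_{RR}\|$ and $\|u_z\|\le L\|\epsilon_{zz}\|$. Write
$u_\phi=R(\bar\psi+\psi)$, where $\bar\psi$ is independent of $\phi$ and
$\psi$ has zero mean around the channel. Since
$R\,\partial_\phi\psi=R\epsilon_{\phi\phi}-u_R$, the Wirtinger and Schwarz
inequalities give
\begin{equation}
\|R\psi\|^2\le(R_2^2+L^2)
\left(\|\epsilon_{\phi\phi}\|^2+\|\epsilon_{RR}\|^2\right).
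\label{wirt}
\end{equation}
The averages over $\phi$ of $2\epsilon_{R\phi}$ and $2\epsilon_{z\phi}$ are
$R\,\partial_R\bar\psi$ and $R\,\partial_z\bar\psi$. We apply Poincar\'e's
inequality to $\bar\psi$ on the rectangular cross section, over which the
weight $R^3$ varies by the factor $(R_2/R_1)^3$. With $\alpha$ the mean of
$\bar\psi$ on the rectangle,
\begin{equation}
\|R(\bar\psi-\alpha)\|^2\le4L^2
\left(\|\epsilon_{R\phi}\|^2+\|\epsilon_{z\phi}\|^2\right).
\end{equation}
The four pieces of ${\bf u}-\alpha r$ are orthogonal, and each off-diagonal
strain occurs twice in $\epsilon_{ij}\epsilon_{ij}$. Adding the estimates
therefore proves $K\ge\Omega^2M_\perp$ with
\begin{equation}
\Omega^2=\frac{2\mu}{\rho\,(R_2^2+2L^2)} .
\label{Omega}
\end{equation}
For a channel like that of Ref.~\cite{Chan1} we take $R_2=h=0.5$~cm,
$s=0.063$~cm, $\rho=0.2$~g/cm$^3$ and $\mu=10^8$~dyn/cm$^2$, which gives
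$\Omega=5.5\times10^4$~s$^{-1}$. At 1~kHz, Eq.~(\ref{gap}) would still hold
if the modulus were seventy times smaller.

We can now calculate the inertia. Expand
$q=\sum_{n\ge0}{\rm Re}\,(q_ne^{in\omega t})$, and $F$ likewise. The
fundamental of Eq.~(\ref{motion}) is
\begin{equation}
(K-\omega^2M)q_1+F_1=\omega^2\theta_0Mr .
\label{fund}
\end{equation}
The angular momentum is $I\dot\theta+r^TM\dot q$, so
$r^TMq_1=-I\theta_0\chi$, and hence
$q_1^\dagger Mq_1=q_1^\dagger M_\perp q_1+I\theta_0^2|\chi|^2$. We multiply
Eq.~(\ref{fund}) by $q_1^\dagger$ and separate imaginary and real parts. With
$E=I\omega^2\theta_0^2$,
\begin{align}
Ey&={\rm Im}\,q_1^\dagger F_1,\label{im}\\
E(x-|\chi|^2)&=-{\rm Re}\,q_1^\dagger F_1
-q_1^\dagger(K-\omega^2M_\perp)q_1 .\label{re}
\end{align}
By Eq.~(\ref{gap}), the last term can only lower the right side. In linear
response $F=C\dot q$, with $C$ real, symmetric and nonnegative. Then
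$q_1^\dagger F_1=i\omega q_1^\dagger Cq_1$ is imaginary, so that $y\ge0$ and
\begin{equation}
x\le x^2+y^2 .
\label{circle}
\end{equation}
Equivalently, ${\rm Re}\,(I/J)\le1$. The response never enters the Debye
semicircle. In this respect a solid differs from a collection of independent
relaxing masses, for which inhomogeneity moves the response inside.

There is no further restriction at a single frequency. A rigid solid tied to
the wall by a torsional spring $k$ and a drag $\gamma$ has
$1/\chi=1-(k+i\omega\gamma)/I\omega^2$. As $k$ and $\gamma$ range over
nonnegative values, $\chi$ covers every point with $y\ge0$ allowed by
Eq.~(\ref{circle}), the origin being the locked limit.

In the slip picture the warm solid is locked to the wall, and its elastic
excess of inertia, $\rho\omega^2s^2/12\mu\approx3\times10^{-5}$ \cite{Reppy},
is negligible. The measured NCRIF is then $x$ itself, and for $x\le0.025$
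Eq.~(\ref{circle}) demands $y>6.2\,x$. Of the runs of Kim and Chan surveyed in
Ref.~\cite{Huse}, the one with the most damping relative to its shift has
$\Delta\omega/\omega\approx2\times10^{-5}$ and a peak in $Q^{-1}$ of
$3\times10^{-6}$. Slippage would require
$Q^{-1}\gtrsim2.5\times10^{-4}$, eighty times the peak, and this damping would
have to persist to the lowest temperature. No choice of film or of linear
anelasticity can reduce the discrepancy.

The NCRIF was also found to depend on amplitude, which DW attributed to extra
drag from a superfluid film at high speed. We therefore return to general $D$.
The motion now contains overtones, and ${\rm Re}\,q_1^\dagger F_1$ need not
vanish. To control it we use the time average
\begin{equation}
P(\tau)=\langle F(t)^Tv(t+\tau/\omega)\rangle .
\end{equation}
Setting $v'=\pm v(t+\tau/\omega)$ in Eq.~(\ref{convex}) and averaging over a
period removes $D$ and leaves
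\begin{equation}
|P(\tau)|\le P(0).
\label{ZF}
\end{equation}
This correlation inequality is known from the theory of feedback stability
\cite{ZF}. We combine it with the fact that the overtones are undriven. For
$n\ge2$ we have $F_n=-(K-n^2\omega^2M)q_n$, so $F_n^\dagger q_n$ is real. In
the absolutely convergent series
$P=\frac12\sum_n{\rm Re}\,(in\omega F_n^\dagger q_ne^{in\tau})$ the overtones
therefore contribute only sines. Using Eq.~(\ref{im}),
\begin{equation}
\frac{2P(\tau)}{\omega E}=y\cos\tau+H(\tau),\quad
H=\sum_{n\ge1}\beta_n\sin n\tau ,
\end{equation}
where $\beta_1=-{\rm Re}\,q_1^\dagger F_1/E$. The conditions
$P(\tau)\le P(0)$ and $P(-\tau)\ge-P(0)$ together give
$H(\tau)\le y(1-|\cos\tau|)$. Since $\sin\tau\ge0$ on $(0,\pi)$,
\begin{equation}
\beta_1=\frac2\pi\int_0^\pi H(\tau)\sin\tau\,d\tau\le\frac{2y}{\pi}.
\end{equation}
Equation (\ref{re}) says that $x-|\chi|^2\le\beta_1$, and so at any amplitude
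\begin{equation}
x\le x^2+y^2+\frac2\pi\,y .
\label{arc}
\end{equation}
For $0<x\le0.025$ this demands $y>1.4\,x$, which for the run just considered
is eighteen times the observed peak. Nonlinear slippage is thus excluded as
well. Within Eqs.~(\ref{motion})--(\ref{gap}), a percent-level drop in
apparent inertia with so little damping must be mainly the loss of an
{\it excess} present in the warm state, as it is in the elastic explanations.

The constant $2/\pi$ cannot be lowered under these hypotheses. To see this,
take $\omega=I=1$ and a body with a rigid rotation $\varphi$ and elastic
coordinates $\zeta^{(n)}$, $n=3,5,\dots$, of unit mass and frequency
$\Omega_n$. Let it rub at one contact, with displacement
$w=\varphi+\sum_n\lambda_n\zeta^{(n)}$ and $D=|\dot w|$. We seek a motion in
which the contact force is $F={\rm sgn}(\sin t)$, while $\dot w=0$ for
$0<t<\pi/2$, $\dot w=2c\sin t$ for $\pi/2<t<\pi$, and
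$\dot w(t+\pi)=-\dot w(t)$. For $c>0$ this obeys the friction law. Only odd
harmonics occur, and for $m\ge3$, with $\sigma_m=(-1)^{(m-1)/2}$,
\begin{equation}
\frac{w_1}{F_1}=-\frac c2-\frac{i\pi c}4,\qquad
\frac{w_m}{F_m}=-\frac{c}{1+\sigma_mm}.
\end{equation}
The equations of motion require $w_m/F_m=m^{-2}-G(m)$, where
$G(m)=\sum_n\lambda_n^2/(\Omega_n^2-m^2)$. We must therefore arrange that
$G(m)=g_m\equiv m^{-2}+c/(1+\sigma_mm)$ for all odd $m\ge3$.

Choose $c$ so that no $g_m$ vanishes. Then $1/|g_m|\le A_0m$ for some constant
$A_0$. Setting $\Omega_n^2=n^2+\kappa n^{-1/2}/g_n$ and
$\lambda_n^2=\kappa n^{-1/2}\xi_n$ turns the requirement into
\begin{equation}
\xi_m+\frac{\kappa}{g_m}\sum_{n\ne m}
\frac{n^{-1/2}\xi_n}{\Omega_n^2-m^2}=1 .
\end{equation}
For small $\kappa>0$ we have $|\Omega_n^2-m^2|\ge|n^2-m^2|/2$. The absolute
values of the off-diagonal coefficients then sum to at most
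$2\kappa A_0\sum_{n\ne m}n^{-1/2}/|n-m|$, which is $O(\kappa)$ uniformly in
$m$ by H\"older's inequality. Iteration gives a solution
$\xi_n=1+O(\kappa)>0$. The energy is finite, because the part in mode $n$ and
harmonic $m$ is $O(n^{-3/2})$ for $m=n$ and $O(m^{-2}(n-m)^{-2})$ otherwise.
Equation (\ref{gap}) holds with $\Omega$ near 3. The fundamental fixes the
complex amplitude of the drive to be $F_1-\varphi_1$, whence
\begin{equation}
\frac IJ=1-\frac{\varphi_1}{F_1}=1+\frac c2+\frac{i\pi c}{4}-G(1).
\end{equation}
Now $I/J-1=(x-|\chi|^2+iy)/|1-\chi|^2$ and $G(1)=O(\kappa)$. Hence
$(x-|\chi|^2)/y\to2/\pi$ as $\kappa\to0$, as claimed.

The most sensitive searches for superflow compare two frequencies
$\omega_-<\omega_+$. They assume that the classical signal varies as
$\omega^2$, and read the intercept at $\omega=0$ as a superfluid fraction
\cite{Reppy,Choi,Eyal}. A relaxing solid does not follow that law, but we can
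bound the error. We assume linear response and $\omega_+<\Omega$. Write
$N=I/J=1-e+i\ell$, so that for small signals $e\simeq-x$ is the excess inertia
and $\ell\simeq y$ is the loss. The intercept is
\begin{equation}
N_*={\rm Re}\,\frac{\omega_+^2N_--\omega_-^2N_+}{\omega_+^2-\omega_-^2}.
\end{equation}
Let $B=K-\omega^2M_\perp$, $A=B+i\omega C$ and $g=Mr/\sqrt I$. In terms of
$U=\sqrt I\,q_1/(\omega^2\theta_0J)$, Eq.~(\ref{fund}) becomes $AU=g$, and
$N=1-\omega^2S$ with $S=g^TU\equiv S'-iS''$. Consequently
\begin{equation}
1-N_*=\frac{\omega_-^2\omega_+^2}{\omega_+^2-\omega_-^2}\,(S'_--S'_+).
\label{intercept}
\end{equation}
The complex conjugate of $S$ is $U^\dagger AU$. With
$\Lambda=\Omega^2-\omega^2$, this gives $S''=\omega U^\dagger CU$ and
$S'\ge\Lambda U^\dagger M_\perp U$. Because $A$ is symmetric,
$S_--S_+=U_-^T(A_+-A_-)U_+$, and the Schwarz inequalities for $C$ and
$M_\perp$ yield
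\begin{multline}
|S_--S_+|\le(\omega_+-\omega_-)\sqrt{\frac{S''_-S''_+}{\omega_-\omega_+}}\\
+(\omega_+^2-\omega_-^2)\sqrt{\frac{S'_-S'_+}{\Lambda_-\Lambda_+}} .
\label{schwarz}
\end{multline}

In one direction the loss term can be removed, by means of the saddle-point
principle of Cherkaev and Gibiansky \cite{CG}. For real vectors $a$ and $b$,
the function
\begin{equation}
\Phi(a,b)=2g^Ta-a^TBa+b^TBb+2\omega a^TCb
\end{equation}
is concave in $a$ and convex in $b$. It is stationary at $a+ib=U$, where it
equals $S'$. Thus $S'_-\ge\Phi_-(\nu a_+,b_-)$ and
$S'_+\le\Phi_+(a_+,pb_-)$ for any real $\nu$ and $p$. We choose
$\nu=\Lambda_+/\Lambda_-$ and $p=\omega_-/\omega_+$. The terms in $g$ and $C$
then cancel from the difference, leaving
\begin{multline}
S'_--\nu S'_+\ge\nu\,a_+^T(B_+-\nu B_-)a_+\\
+b_-^T(B_--\nu p^2B_+)b_-\ge0 .
\label{saddle}
\end{multline}
The last step holds because $B_+-\nu B_-=(1-\nu)(K-\Omega^2M_\perp)$ and
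$B_-\ge B_+\ge0$. Inserting Eqs.~(\ref{schwarz}) and (\ref{saddle}) in
Eq.~(\ref{intercept}), we obtain
\begin{multline}
-\frac{\omega_-^2e_+}{\Lambda_-}\le1-N_*\le
\frac{\sqrt{\omega_-\omega_+}}{\omega_-+\omega_+}\sqrt{\ell_-\ell_+}\\
+\omega_-\omega_+\sqrt{\frac{e_-e_+}{\Lambda_-\Lambda_+}} .
\label{two}
\end{multline}
The lower limit is attained by a lossless mode at $\Omega$, for which
$S\propto1/\Lambda$. The upper limit is attained by a rigid solid
($\Omega=\infty$) held by a spring and drag with
$k/\gamma=\sqrt{\omega_-\omega_+}$. For $\Omega=\infty$, Eq.~(\ref{schwarz})
is an interpolation bound of the kind known for viscoelastic moduli
\cite{Milton}; here it is extended to a body that has inertia and is free to
slip. If a fraction $f$ of the inertia is superfluid, the argument applies to
the remainder, and Eq.~(\ref{two}) holds with 1 replaced by $1/(1-f)$, both in
$1-N_*$ and in the definition of $e$.

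When the terms in $\Lambda$ are negligible, Eq.~(\ref{two}) has a simple
meaning. A classical sample can imitate the onset of superflow, but by no more
than half of $\sqrt{\ell_-\ell_+}$ in the warm state. It can conceal a true
onset by no more than half of the same quantity in the cold state. One
oscillator of Ref.~\cite{Eyal} has modes at 759 and 2074~Hz, whose periods
change by 1\% on filling. In this limit, a spurious fraction of $10^{-4}$
would require the helium to contribute at least $4\times10^{-6}$ to $Q^{-1}$
in one of the modes. An absolute measurement below that level at the reference
temperature would exclude all linear relaxation spectra at once. We do not
attempt to settle that case here.

DW suggested a ridge in the wall as a test of slippage. For a radial barrier
that closes the channel, $u_\phi$ vanishes at $\phi=0$ and $2\pi$, and
Eq.~(\ref{wirt}) holds for the whole of $u_\phi$ with an extra factor of 4.
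Then $K\ge\Omega^2M$, with $\Omega^2=2\mu/[\rho(4R_2^2+5L^2)]$. Repeating the
derivations with $M$ in place of $M_\perp$ gives $x\le0$ in linear response,
$x\le2y/\pi$ at any amplitude, and Eq.~(\ref{two}) with $1+\chi$ in place of
$N$. These stronger statements apply whenever nothing is free to turn and the
drive is below the lowest resonance. They therefore cover helium pinned in
Vycor, where the original signal \cite{Chan2} was absent in a redesigned cell
\cite{Vycor}. They also cover a flexible container with the helium bonded to
it, if $M$ and $I$ refer to the whole bob and $\theta$ to its point of
attachment.

Finally, we note what lies outside these results. We have not treated friction
that weakens with speed, loose grains, mass transport by melting and
refreezing, or helium in the torsion rod, which changes the spring constant
\cite{Rod}. We have also neglected the mass of the film. For four atomic
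layers in the channel considered above, it is a fraction
$2d/s\approx4\times10^{-6}$ of the sample, near the present experimental
limit. Should such a film or any other component decouple, the linear bound
provides a way to establish the fact. Applied to the rest of the sample it
reads $(1-f)\,{\rm Re}\,N\le1$, so that a measured deficit $x<1$ implies a
decoupled fraction $f\ge x-y^2/(1-x)$, whatever the drag at the wall.

\end{document}
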